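\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Rodrigues' descendants without the saddle point method]{Rodrigues' descendants of a polynomial\\ without the saddle point method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a polynomial of degree $d$ and let $0<\al<d$. B\o gvad, H\"agg and Shapiro determined the limiting zero distribution of the $[\al n]$-th derivative of $P^n$: they found its logarithmic potential and an algebraic equation for its Cauchy transform. We give a short proof of their theorem, valid for every $P$, which involves no asymptotic evaluation of integrals. An exact identity, extending Euler's beta integral, bounds a block of consecutive derivatives of $P^n$ from below. Cauchy's formula gives the matching upper bound, and a first derivative test passes from the block to a single derivative.
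\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a formula of O.~Rodrigues from 1816, the $n$-th Legendre polynomial is a constant multiple of the $n$-th derivative of $(z^2-1)^n$. As $n$ grows, its zeros fill the interval $[-1,1]$ according to the arcsine law. One may ask what takes the place of this law when $z^2-1$ is replaced by another polynomial.

\subsection{Main problem}
Let $P$ be a polynomial of degree $d\ge2$ with zero set $Z$; without loss of generality $P$ is monic. Its \emph{Rodrigues' descendants} are the polynomials
\[
\R_{m,n,P}=(P^n)^{(m)},\qquad 0\le m<dn .
\]
Fix $0<\al<d$ and integers $m=m_n$ with $m/n\to\al$, for instance $m=[\al n]$. The problem is to find the limit of the normalized root-counting measures $\mu_n$ of $\R_{m,n,P}$.

B\o gvad, H\"agg and Shapiro \cite[Theorems 1.1 and 1.7, Remark 1.8]{BHS} solved it when $P$ and $P'$ have simple zeros. H\"agg and Shapiro \cite{HS} recently removed this assumption and expressed the limiting potential as a minimax. Both proofs rest on the saddle point method. The two theorems below are due to these authors; our contribution is a simpler proof.

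\subsection{Main results}
For $z\notin Z$ put
\[
h_z(t)=\log|P(z+t)|-\al\log|t| .
\]
This is a continuous map from the Riemann sphere to $[-\infty,+\infty]$. It equals $+\infty$ exactly at $0$ and $\infty$, and it is harmonic where it is finite. Define
\begin{equation}\label{eq:V}
V(z)=\sup_\gamma\ \min_{t\in\gamma}h_z(t),
\end{equation}
where $\gamma$ runs over all paths from $0$ to $\infty$, and set
\[
B=\frac{\al\log\al+(d-\al)\log(d-\al)-d\log d}{d-\al}.
\]
We write $L_\nu$ and $\C_\nu$ for the logarithmic potential and the Cauchy transform of a measure $\nu$, see \S\ref{sec:pot}.

\begin{theorem}\label{th:1}
The measures $\mu_n$ converge weakly to a probability measure $\mu=\mu_{\al,P}$. Both almost everywhere and in $L^1_{loc}(\bC)$,
\[
L_{\mu_n}\to L_\mu=B+\frac{V}{d-\al}\qquad\text{and}\qquad \C_{\mu_n}\to\C_\mu .
\]
Almost everywhere, $\C=\C_\mu(z)$ is nonzero and satisfies
\begin{equation}\label{eq:alg}
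(d-\al)\,\C=\frac{P'}{P}\Bigl(z+\frac{\al}{(d-\al)\,\C}\Bigr).
\end{equation}
\end{theorem}

In \cite{BHS} the potential is written as the \emph{tropical trace} $\tilde\pi_*H$ of the function
\[
H(z,u)=\frac{\log|P(u)|-\al\log|u-z|}{d-\al}=\frac{h_z(u-z)}{d-\al},
\]
that is, as its maximum over the relevant saddle points. The definitions are recalled in \S\ref{sec:saddle}.

\begin{theorem}\label{th:2}
On an open set of full measure, $\tilde\pi_*H=V/(d-\al)$. Consequently $L_{\mu_n}\to B+\tilde\pi_*H$ in $L^1_{loc}(\bC)$ and, in the sense of distributions,
\[
\C_{\mu_n}\to2\,\frac{\partial}{\partial z}\tilde\pi_*H,\qquad
\mu_n\to\mu_{\al,P}=\frac2\pi\,\frac{\partial^2}{\partial z\,\partial\bar z}\tilde\pi_*H .
\]
\end{theorem}

\subsection{Methods}
Up to a factorial, $\R_{m,n,P}(z)$ is the coefficient of $t^m$ in $P(z+t)^n$. Cauchy's formula bounds it above by $e^{nV(z)+o(n)}$. The difficulty is the lower bound, since Cauchy's integral may cancel. In \cite{BHS} and \cite{HS} cancellation is excluded by studying the topology of the level curves of $h_z$, building a contour through the right saddle point, and evaluating the integral asymptotically.

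We integrate instead along the paths in \eqref{eq:V}. Lemma~\ref{lem:id} writes the number $1$ as an integral over any such path. The integrand is $t^m/P(z+t)^n$ times a factor linear in at most $d$ consecutive coefficients of $P(z+t)^n$. The triangle inequality then shows that one of these coefficients is at least $e^{nV(z)-o(n)}$. This holds at every $z\notin Z$, whatever the saddle points look like. The coefficients also solve a linear differential system, and a first derivative test shows that the vector they form lines up with an eigenvector of that system. This gives the pointwise limits and equation \eqref{eq:alg} at the same time. The shape of the critical level curves plays no part in Theorem~\ref{th:1}. It enters only in Theorem~\ref{th:2}, because the tropical trace is defined in terms of it.

Section~\ref{sec:prelim} fixes notation, and \S\ref{sec:proofs} contains the proofs. In \S\ref{sec:leg} we look at the identity in the Legendre case, and \S\ref{sec:final} collects some remarks. Nothing from \cite{BHS,HS} is used as a black box.

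\begin{remark}[Sources and related work]
The level $V(z)$ occurs inside a proof in \cite[\S4.2]{BHS} and is the ``barrier'' of \cite{HS}. Steps (a) and (b) of \S\ref{sec:trace} follow \cite[\S2]{HS}. For linear $P$, the computation behind Lemma~\ref{lem:id} is the classical expression of a truncated binomial sum by an incomplete beta integral; Szeg\H o \cite{Sz} used its analogue for $e^t$. We have not seen it applied to the present problem. The system in Lemma~\ref{lem:sys} is a form of the differential equation in \cite[\S5]{BHS}, which goes back to Cior\^anescu. There \eqref{eq:alg} is derived from it under additional hypotheses. Lemma~\ref{lem:dir} is modelled on Poincar\'e's theorem on recurrences \cite{Po}, and its penalized maximum is a standard device from viscosity solutions \cite{CIL}. The saddle point approach has been carried over to the heat flow in \cite{HJK}. For general sequences of polynomials, the limiting Cauchy transform away from the zeros is studied in \cite{MFR}.
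\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Potentials and Cauchy transforms}\label{sec:pot}
For a compactly supported probability measure $\nu$, put
\[
L_\nu(z)=\int\log|z-\xi|\diff\nu(\xi),\qquad \C_\nu(z)=\int\frac{\diff\nu(\xi)}{z-\xi}.
\]
As distributions, $\C_\nu=2\,\partial L_\nu/\partial z$ and $\nu=\frac2\pi\,\partial^2L_\nu/\partial z\,\partial\bar z$, see \cite{Ra}. The following fact is standard.

\begin{lemma}\label{lem:pot}
Let $\nu_n$ be probability measures on a fixed compact set, with $L_{\nu_n}\to L$ and $\C_{\nu_n}\to\C$ a.e. Then both limits hold in $L^1_{loc}$, and $\nu_n$ converges weakly to a probability measure $\nu$ with $L_\nu=L$ and $\C_\nu=\C$ a.e.
\end{lemma}

\begin{proof}
On any disc, the kernels $\log|z-\xi|$ and $1/(z-\xi)$ are bounded in $L^{3/2}$ uniformly for bounded $\xi$. Hence so are their averages $L_{\nu_n}$ and $\C_{\nu_n}$, and Vitali's theorem gives convergence in $L^1_{loc}$. Weak convergence of a subsequence to $\nu$ implies distributional convergence of its potentials and Cauchy transforms. So every weak limit point $\nu$ has $L_\nu=L$ and $\C_\nu=\C$ a.e., and this determines $\nu$.
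\end{proof}

\subsection{Saddle points and the tropical trace}\label{sec:saddle}
Let $z\notin Z$. Some path from $0$ to $\infty$ avoids the zeros of $P(z+t)$, and every such path crosses the unit circle, so $V(z)$ is finite. Directly from \eqref{eq:V},
\begin{equation}\label{eq:comp}
c<V(z)\iff 0\text{ and }\infty\text{ lie in the same component of }\{h_z>c\}.
\end{equation}

Write $P'/P=N/Q$ in lowest terms, with $Q$ monic of degree $r=|Z|$. Then $N$ has degree $r-1$ and leading coefficient $d$. (If $P$ has simple zeros, then $Q=P$, $N=P'$ and $r=d$.) The polynomial
\[
\Phi_z(t)=\al Q(z+t)-tN(z+t)
\]
has degree $r$, since $\al\ne d$, and it has no zero in common with $tQ(z+t)$. Its roots are therefore exactly the solutions of
\begin{equation}\label{eq:saddle}
\frac{P'(z+t)}{P(z+t)}=\frac\al t .
\end{equation}
These are the critical points of $h_z$, called \emph{saddle points}. Equation \eqref{eq:saddle} says that the nonconstant rational function $u-\al Q(u)/N(u)$ takes the value $z$ at $u=z+t$. So there is a finite set $E\supset Z$ such that the roots of $\Phi_z$ are simple for $z\notin E$.

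The remaining definitions, taken from \cite[\S4.2]{BHS}, are needed only for Theorem~\ref{th:2}. The \emph{height} of a saddle point $t$ is $h_z(t)$. Let $\cO$ be the set of $z\notin E$ for which the $r$ heights are distinct. For $z\in\cO$, the connected level curve of $h_z$ through a saddle point $t$ is compact, and its only singularity is a node at $t$. It thus consists of two ovals meeting at $t$. The saddle point is \emph{maximally relevant} if the ovals are nested and the inner one surrounds $0$. A saddle point is \emph{relevant} if it is no higher than a maximally relevant one. Finally,
\[
\tilde\pi_*H(z)=\max\{H(z,z+t): t\text{ is a relevant saddle point}\},\qquad z\in\cO .
\]

\section{Proofs of the main theorems}\label{sec:proofs}

We take $n$ so large that $1\le m<dn$, and expand
\[
f(t)=P(z+t)^n=\sum_k a_k(z)\,t^k,\qquad a_k=\frac{(P^n)^{(k)}}{k!}.
\]
Thus $\mu_n$ is the root-counting measure of $a_m$. We study the block
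\[
Y_n(z)=\bigl(a_m(z),\dots,a_{m+r-1}(z)\bigr)\in\bC^r ,
\]
measured in any fixed norm. The polynomial $f$ is annihilated by the operator
\[
\mathcal Lg=tQ(z+t)\,g'(t)-n\,tN(z+t)\,g(t).
\]
If $Q(z+t)=\sum_{j=0}^r q_jt^j$ and $tN(z+t)=\sum_{j=0}^r p_jt^j$, then $p_0=0$ and
\begin{equation}\label{eq:L}
\mathcal L\,t^k=\sum_{j=0}^r(kq_j-np_j)\,t^{k+j}.
\end{equation}

\subsection{Growth of the block}

\begin{lemma}\label{lem:id}
Fix $z\notin Z$. There is a polynomial $S$ of degree less than $r$, whose coefficients are $O(n\|Y_n(z)\|)$, such that
\begin{equation}\label{eq:id}
\int_\gamma\frac{t^{m-1}S(t)}{Q(z+t)\,P(z+t)^n}\diff t=1
\end{equation}
for every piecewise smooth path $\gamma$ from $0$ to $\infty$ avoiding the zeros of $P(z+t)$. In particular, $Y_n(z)\neq0$.
\end{lemma}

\begin{proof}
Split $f=T+R$, where $T=\sum_{k<m}a_kt^k$ and $R=\sum_{k\ge m}a_kt^k$. Then $\mathcal LR=-\mathcal LT$. By \eqref{eq:L}, the left side contains only powers $t^k$ with $k\ge m$, and the right side only powers with $k<m+r$. Hence $\mathcal LR=t^mS(t)$ with $\deg S<r$. Applying \eqref{eq:L} to $R$, we see that the coefficients of $S$ are combinations of $a_m,\dots,a_{m+r-1}$ with weights $O(n)$. Now
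\[
\Bigl(\frac Rf\Bigr)'=\frac{\mathcal LR}{tQ(z+t)f}=\frac{t^{m-1}S(t)}{Q(z+t)\,P(z+t)^n},
\]
and $R/f=1-T/f$ equals $0$ at $t=0$ and $1$ at $t=\infty$.
\end{proof}

\begin{proposition}\label{prop:growth}
For every $z\notin Z$ we have $\frac1n\log\|Y_n(z)\|\to V(z)$.
\end{proposition}

\begin{proof}
\emph{Upper bound.} Let $c>V(z)$ be different from the finitely many critical values of $h_z$. By \eqref{eq:comp}, the component $D$ of $\{h_z>c\}$ containing $0$ is bounded. Its boundary consists of finitely many smooth curves, on which $|P(z+t)|=e^c|t|^\al$. For $m\le k<m+r$ we have $\al n-k=o(n)$, so
\[
|a_k(z)|=\Bigl|\frac1{2\pi i}\int_{\partial D}\frac{P(z+t)^n}{t^{k+1}}\diff t\Bigr|\le e^{nc+o(n)} .
\]

\emph{Lower bound.} Let $c<V(z)$. By \eqref{eq:comp}, we can join $0$ to $\infty$ inside $\{h_z>c\}$ by a polygonal path $\gamma$ ending in a ray. The function $|t|^\beta/|P(z+t)|$, extended by zero at $t=\infty$, is continuous in $(\beta,t)\in(0,d)\times\gamma$, and it is less than $e^{-c}$ for $\beta=\al$. As $\gamma$ is compact in the sphere, the same bound holds for $\beta=(m-1)/(n-1)$ when $n$ is large. So \eqref{eq:id} gives
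\[
1\le e^{-(n-1)c}\int_\gamma\frac{|S(t)|\,|\diff t|}{|Q(z+t)P(z+t)|}\le e^{-(n-1)c}\cdot O\bigl(n\|Y_n(z)\|\bigr),
\]
because $\deg S\le\deg(QP)-2$. Letting $c\to V(z)$ in both bounds completes the proof.
\end{proof}

\subsection{From the block to a single descendant}

\begin{lemma}\label{lem:sys}
On $\bC\setminus Z$ we have $Y_n'=nA_nY_n$, where the matrices $A_n(z)$ converge locally uniformly to a holomorphic matrix $A(z)$. For each saddle point $t$, the vector $(1,t^{-1},\dots,t^{1-r})$ is an eigenvector of $A(z)$ with eigenvalue $\al/t$.
\end{lemma}

\begin{proof}
We have $a_k'=(k+1)a_{k+1}$, so we only need to express $a_{m+r}$ through $Y_n$. The coefficient of $t^{m+r}$ in $\mathcal Lf=0$ reads
\[
\sum_{j=0}^r\Bigl(\frac{m+r-j}{n}\,q_j-p_j\Bigr)a_{m+r-j}=0 .
\]
The brackets converge, locally uniformly in $z$, to the coefficients $b_j=\al q_j-p_j$ of $\Phi_z$. The one with $j=0$ is a positive multiple of $Q(z)\ne0$. This gives the system, with
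\[
A(z)(y_0,\dots,y_{r-1})=\al\,(y_1,\dots,y_r),\qquad\text{where }\ \sum_{j=0}^rb_jy_{r-j}=0 .
\]
The last relation holds for $y_k=t^{-k}$ precisely when $\Phi_z(t)=0$.
\end{proof}

It follows that $\|Y_n'\|=O(n\|Y_n\|)$ locally on $\bC\setminus Z$, so the functions $\frac1n\log\|Y_n\|$ are locally Lipschitz there, uniformly in $n$. Hence \emph{the convergence in Proposition~\ref{prop:growth} is locally uniform, and $V$ is locally Lipschitz}. By Rademacher's theorem, $V$ is differentiable a.e.

\begin{lemma}\label{lem:dir}
Let $V$ be differentiable at $z_0\notin E$, and put $\la=2\frac{\partial V}{\partial z}(z_0)$. Then $\la$ is an eigenvalue of $A(z_0)$, and the line spanned by $Y_n(z_0)$ converges to the corresponding eigenline.
\end{lemma}

\begin{proof}
Since $z_0\notin E$, the matrix $A(z_0)$ has $r$ distinct eigenvalues $\la_1,\dots,\la_r$. Choose any eigenbasis $e_1,\dots,e_r$, write $Y_n(z)=\sum_i w_i(z)e_i$, and use the norm $\|Y_n\|=\max_i|w_i|$. Fix $\eps>0$ smaller than all the nonzero numbers $|\la_i-\la|$.

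By differentiability, $V(z)-\re(\la z)-\eps|z-z_0|$ has a strict maximum at $z_0$ on some small closed disc about $z_0$. Let $\zeta_n$ be a point of this disc maximizing
\begin{equation}\label{eq:pen}
\tfrac1n\log\|Y_n(z)\|-\re(\la z)-\eps|z-z_0| .
\end{equation}
Uniform convergence gives $\zeta_n\to z_0$. Choose $i=i(n)$ with $|w_i(\zeta_n)|=\|Y_n(\zeta_n)\|$. Then $\zeta_n$ still maximizes \eqref{eq:pen} when $\|Y_n\|$ is replaced by $|w_i|$. At $\zeta_n$, the gradient of $\frac1n\log|w_i|-\re(\la z)$ has length
\[
g_n=\Bigl|\frac{w_i'(\zeta_n)}{n\,w_i(\zeta_n)}-\la\Bigr| .
\]
The first derivative test shows, for large $n$, that
\[
g_n\le\eps,\quad\text{with equality unless }\zeta_n=z_0 .
\]
On the other hand, $A_n(\zeta_n)\to A(z_0)$ and $w_i$ is the largest coordinate at $\zeta_n$. So Lemma~\ref{lem:sys} gives
\[
g_n=|\la_i-\la|+o(1).
\]
By the choice of $\eps$, this forces $\la_i=\la$ for large $n$. Then $g_n\to0$, which in turn forces $\zeta_n=z_0$.

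Thus $\la$ is an eigenvalue, say $\la_1$, and $|w_j(z_0)|\le|w_1(z_0)|$ for all $j$ and all large $n$. The eigenbasis was arbitrary. Replacing $e_1$ by $Me_1$, we get $|w_j(z_0)|\le|w_1(z_0)|/M$ for $j\ne1$ and large $n$. As $M$ can be arbitrarily large, $w_j(z_0)/w_1(z_0)\to0$ for $j\neq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:1}}
Lemma~\ref{lem:dir} applies at almost every point $z$. At such a point, Lemma~\ref{lem:sys} shows that $\la=\al/t$ for a saddle point $t$, and that $Y_n(z)/a_m(z)\to(1,t^{-1},\dots,t^{1-r})$. Together with Proposition~\ref{prop:growth} and the system $Y_n'=nA_nY_n$, this gives
\[
\frac1n\log|a_m(z)|\to V(z),\qquad \frac{a_m'(z)}{n\,a_m(z)}\to\frac\al t .
\]
The polynomial $a_m$ has degree $dn-m$ and leading coefficient $\binom{dn}m$. By Stirling's formula, $\frac1n\log\binom{dn}{m}\to-(d-\al)B$. Therefore
\begin{align*}
L_{\mu_n}(z)&=\frac{\log|a_m(z)|-\log\binom{dn}m}{dn-m}\to B+\frac{V(z)}{d-\al},\\
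\C_{\mu_n}(z)&=\frac{a_m'(z)}{(dn-m)\,a_m(z)}\to\frac{\al}{(d-\al)\,t}=:\C .
\end{align*}
Substituting $t=\al/((d-\al)\C)$ in \eqref{eq:saddle} gives \eqref{eq:alg}. By the Gauss--Lucas theorem all $\mu_n$ are supported in the convex hull of $Z$, so Lemma~\ref{lem:pot} yields the remaining assertions.\qed

\subsection{Proof of Theorem~\ref{th:2}}\label{sec:trace}
Near a point outside $E$ the saddle points $t_i(z)$ are holomorphic. Their heights are harmonic, and by \eqref{eq:saddle} they satisfy $2\frac{\partial}{\partial z}\bigl[h_z(t_i(z))\bigr]=\al/t_i(z)$. These derivatives are distinct, so two heights agree only along smooth curves. Hence $\cO$ is open and has full measure.

Fix $z\in\cO$ and write $h=h_z$. By the maximum principle,
\begin{equation}\label{eq:max}
\text{for real $c$, every component of $\{h>c\}$ contains $0$ or $\infty$.}
\end{equation}
Near a saddle point of height $c$, the set $\{h>c\}$ consists of two opposite \emph{ascending} sectors. Call the saddle point \emph{connecting} if they lie in different components of $\{h>c\}$.

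\smallskip
(a) \emph{A connecting saddle point has height $V(z)$.} Let its height be $c$. By \eqref{eq:max}, one of the two components contains $0$ and the other $\infty$, so $V(z)\le c$ by \eqref{eq:comp}. There is a path from $0$ to $\infty$ through the saddle point on which $h\ge c$, so $V(z)\ge c$.

\smallskip
(b) \emph{A connecting saddle point exists.} Let $c=V(z)$. By \eqref{eq:comp} and \eqref{eq:max}, the set $\{h>c\}$ has exactly two components, $D_0\ni0$ and $D_\infty\ni\infty$. Since $h$ has no finite local maximum, $\{h\ge c\}=\overline{D_0}\cup\overline{D_\infty}$. Suppose these closures were disjoint. The points at equal spherical distance from both would form a compact set on which $h<c$ and which meets every path from $0$ to $\infty$. This would give $V(z)<c$. So $D_0$ and $D_\infty$ have a common boundary point. Near a noncritical point of level $c$ the set $\{h>c\}$ is connected, so this point is a saddle point, and it is connecting.

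\smallskip
(c) \emph{A saddle point is connecting if and only if it is maximally relevant.} Let its height be $c$. On the sphere, its two ovals form a figure eight. Two opposite sectors lie in the two lobes, and the other two lie in the third complementary region. Maximal relevance means that one lobe contains $0$ and the other $\infty$. In that case $\{h>c\}$ lies in the lobes by \eqref{eq:max}, so the saddle point is connecting. Conversely, the two sectors of the third region are joined by a thin strip along one oval, in which $h-c$ has constant sign. At a connecting saddle point they therefore cannot be the ascending ones. Each lobe then contains a component of $\{h>c\}$, and hence one of the points $0,\infty$.

\smallskip
By (a)--(c), a maximally relevant saddle point exists and has height $V(z)$. So $\tilde\pi_*H=V/(d-\al)$ on $\cO$. The three limits follow from Theorem~\ref{th:1} and the formulas of \S\ref{sec:pot}.\qed

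\section{Case of the Legendre polynomials}\label{sec:leg}

Let $P=z^2-1$ and $m=n$, so that $a_n=2^nP_n$, where $P_n$ is the Legendre polynomial. Formula \eqref{eq:L} gives $S(t)=(z^2-1)(na_n+a_n't)$. For $z>1$, the Legendre function of the second kind is
\[
Q_n(z)=2^n\int_z^\infty\frac{(u-z)^n}{(u^2-1)^{n+1}}\diff u .
\]
So \eqref{eq:id} becomes the classical Wronskian relation
\[
(z^2-1)\,(P_n'Q_n-P_nQ_n')=1 .
\]
It shows that $P_n$ and $P_n'$ cannot both be small when $Q_n$ and $Q_n'$ are. The lower bound in Proposition~\ref{prop:growth} is this observation for a general $P$.

\section{Final remarks}\label{sec:final}

\noindent{\bf 1.} The proof of Lemma~\ref{lem:dir} works unchanged with the penalty $\eps|z-z_n|$, for any sequence $z_n\to z_0$, and gives the same limit for the line spanned by $Y_n(z_n)$. On $\cO$, the continuous function $V$ locally equals one of the heights and is therefore harmonic. Hence every compact subset of $\cO$ is free of zeros of $\R_{m,n,P}$ for large $n$, and $\C_{\mu_n}\to\C_\mu$ uniformly on it.

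\smallskip
\noindent{\bf 2.} H\"agg and Shapiro \cite{HS} also prove that the zero sets converge to the support of $\mu_{\al,P}$ in the Hausdorff metric, and that the limits are stable under perturbations of $P$. These refinements go beyond the theorem of \cite{BHS} and are not reproved here.

\end{document}
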